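\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=25mm,vmargin=30mm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\cusp{\mathrm{cusp}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Mp{\mathrm{Mp}}
\newcommand\OO{\mathrm{O}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\U{\mathrm{U}}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\p{\mathfrak{p}}
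\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}

\title{The basis problem for Siegel cusp forms of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Siegel cusp forms of degree $n$, arbitrary level, and weight less than $\frac{2n+1}{3}$ are linear combinations of theta series. In weight $\frac{n+1}{2}$, the Hecke eigensystems of the remaining forms are parametrized by dihedral Artin representations, both odd and even.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Serre and Stark \cite{ss} showed that every modular form of weight $\frac12$, whatever its level, is a linear combination of theta series.
For Siegel modular forms of degree $n$, the same holds in the singular weights $k<\frac n2$ by the work of Freitag \cite{freitag} and Howe \cite{howe-low}, and forms of degree $2$ and weight $1$ were studied by Weissauer \cite{weissauer} and J.-S.~Li \cite{li}.
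There are also positive answers to the basis problem in large weight \cite{bocherer,bks}.
For $\frac n2<k<n$, however, theta series do not suffice: Schulze-Pillot \cite{sp} observed that the lifts of Ikeda \cite{ikeda-lift} in this range are not in their span.
This raises the problem of finding all the obstructions.

We solve this problem for cusp forms of arbitrary level and of weight
\[
 k<\frac{2n+1}{3}
\]
(see Theorem \ref{t:main}).
The weight may be integral or half-integral, and the forms may be vector-valued, in which case $k$ is the smallest entry of the weight.
An eigenform fails to be a linear combination of theta series exactly when its $A$-parameter has a summand $\tau\boxtimes S_d$ of a specific shape, with $\tau$ a cusp form on $\GL_2$, like the parameters of the Ikeda and Miyawaki lifts \cite{ikeda-lift,ikeda-miyawaki,iy}.
For most vector-valued weights, this never happens (see Corollary \ref{c:vector}).
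The bound $\frac{2n+1}{3}$ is optimal for $n\equiv1\bmod3$ (see Remark \ref{r:sharp}); for $n=1$, it separates the theorem of Serre and Stark from the non-dihedral forms of weight $1$.

In the first scalar weight beyond $\frac n2$, namely $k=\frac{n+1}{2}$, we list the exceptional Hecke eigensystems completely (see Theorem \ref{t:critical}).
They come from dihedral Artin representations, some of which are even.
Thus certain Maass forms with eigenvalue $\frac14$ lift to holomorphic Siegel cusp forms in every degree $n\ge2$.

The closest earlier results are the following.
M{\oe}glin and Renard \cite{mr} found the $A$-packets of $\Sp_{2n}(\R)$ which contain a unitary highest weight module of scalar integral weight, and Chenevier and Ta\"ibi \cite{ct} applied this to forms of level one.
For such weights, \cite{mr} gives another route to our Proposition \ref{p:dichotomy}, but it does not cover half-integral weights or general vector-valued weights.
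When $n=2$ and $k=\frac32$, our results can be extracted from the description of the discrete spectrum of $\Mp_4$ by Gan and Ichino \cite{gi-mp4}, where the exceptional parameters are said to be of Soudry type.
The passage from a long summand of the $A$-parameter to a pole of an $L$-function, and then to a theta lift, is the one used in \cite{bmm,gi-mp4}.
To produce this summand without knowing the archimedean $A$-packets, we adapt an idea of Luo, Rudnick and Sarnak \cite{lrs}: a pole of the archimedean $L$-factor forces a whole family of twisted $L$-functions to vanish at the same point.

Our proofs rely on Arthur's classification \cite{arthur}; see \cite{agikms} for the results on which it depends, in particular the twisted weighted fundamental lemma.

\subsection*{Notation}

Let $\A=\R\times\A_f$ be the ad\`ele ring of $\Q$ and $\psi$ the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$.
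Dirichlet characters are regarded as characters of $\A^\times/\Q^\times$, and $\chi_c$ is the one attached to $\Q(\sqrt c)$.
For a quadratic space $V$ of dimension $m$ with diagonal form $\sum_ic_ix_i^2$, put $\chi_V=\chi_c$ with $c=(-1)^{\lfloor m/2\rfloor}\prod_ic_i$.
We write $S_d$ for the irreducible representation of $\SL_2(\C)$ of dimension $d$, and put
\[
 [d]=\{\tfrac{d-1}{2},\tfrac{d-3}{2},\dots,-\tfrac{d-1}{2}\}.
\]
The central character of a representation $\tau$ is denoted by $\omega_\tau$, and the isobaric sum by $\boxplus$.

\section{The main theorem}

In this section, we introduce the two kinds of cusp forms which occur in small weight and formulate our results.

\subsection{Siegel cusp forms and theta series}

Fix $n\ge1$ and a weight
\[
 \kappa=(k_1,\dots,k_n),\qquad k_1\ge\dots\ge k_n>0,\quad k_i\in\tfrac12\Z,\quad k_i-k_j\in\Z.
\]
Put
\[
 k=k_n,\qquad s_0=n-k,\qquad a=2s_0+1,\qquad \varepsilon=\sgn^{\lfloor k\rfloor}.
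\]
If $k\in\Z$, let $G=\Sp_{2n}$ and $N=2n+1$.
Otherwise, let $G=\Mp_{2n}$ be the metaplectic group and $N=2n$; all representations of $G$ are then understood to be genuine.
Let $K$ be the standard maximal compact subgroup of $G(\R)$, which is $\U(n)$ or a double cover of it, and let $L(\kappa)$ be the irreducible lowest weight $(\g,K)$-module whose lowest $K$-type has highest weight $\kappa$.
The holomorphic Siegel cusp forms of weight $\kappa$, for all congruence subgroups at once, form the semisimple $G(\A_f)$-module
\[
 \cS_\kappa=\Hom_{(\g,K)}(L(\kappa),\mathcal{A}_\cusp(G)).
\]
If $\kappa=(k,\dots,k)$, we also write $k$ in place of $\kappa$.

Let $V$ be a quadratic space over $\Q$ of dimension $m\equiv2k\bmod2$.
Let $\omega_V=\omega_{V,\infty}\otimes\omega_{V,f}$ be the Weil representation of $G(\A)\times\OO(V)(\A)$ attached to $\psi$, where $\omega_{V,\infty}$ is the Fock model, and let $\theta(\Phi)$ be the theta function of $\Phi\in\omega_V$.
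When $V$ is positive definite, a \emph{theta series} of weight $\kappa$ and rank $m$ is a map from $L(\kappa)$ to the space of automorphic forms on $G(\A)$ of the form
\[
 v\longmapsto\theta(\iota(v)\otimes\Phi_f)(\,\cdot\,,1),\qquad \iota\in\Hom_{(\g,K)}(L(\kappa),\omega_{V,\infty}),\quad\Phi_f\in\omega_{V,f}.
\]
By \cite{kv}, these are the classical series $\sum_{x\in V^n}\Phi_f(x)P(x)e^{\pi i\tr((x,x)Z)}$, where $P$ is a pluriharmonic polynomial of weight $\kappa-(\frac m2,\dots,\frac m2)$.
In particular, they vanish unless $m\le2k$.
Let
\[
 \Theta_\kappa\subset\cS_\kappa
\]
be the submodule of cusp forms which are linear combinations of theta series.

\subsection{Elliptic $A$-parameters}
\label{ss:param}

An elliptic $A$-parameter for $G$ is a formal sum
\[
 \phi=\bigoplus_i\tau_i\boxtimes S_{d_i}
\]
of distinct terms, where $\tau_i$ is a self-dual cuspidal automorphic representation of $\GL_{n_i}(\A)$ and $\sum_in_id_i=N$.
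One requires that $\tau_i$ be orthogonal if $d_i\equiv N\bmod2$ and symplectic otherwise, and that $\prod_i\omega_{\tau_i}^{d_i}=1$.
Note that $N\equiv a\bmod 2$.

By Arthur \cite[Theorem 1.5.2]{arthur} for $\Sp_{2n}$ and Gan--Ichino \cite[Theorem 1.1]{gi-mp} for $\Mp_{2n}$, any irreducible representation $\pi$ in the discrete spectrum of $G$ has a unique elliptic $A$-parameter $\phi$ such that the Satake parameter of $\pi_p$ (relative to $\psi_p$) is the multiset
\begin{equation}
\label{eq:satake}
 \{\alpha p^j\mid\text{$\alpha$ in the Satake parameter of some $\tau_{i,p}$},\ j\in[d_i]\}
\end{equation}
for almost all $p$.
This gives a decomposition
\[
 \cS_\kappa=\bigoplus_\phi\cS_\kappa[\phi]
\]
according to systems of Hecke eigenvalues.

We need two facts about $\pi_\infty$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1}
The infinitesimal character of $\pi_\infty$, viewed as a multiset of $N$ numbers, consists of the $\lambda+j$, where $\lambda$ runs over the infinitesimal character of $\tau_{i,\infty}$ and $j\in[d_i]$.
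For $\Sp_{2n}$, see \cite[\S4.1]{taibi}.
For $\Mp_{2n}$, the parameter $\phi$ is constructed in \cite[Proposition 3.1]{gi-mp} so that the theta lift of $\pi$ to a split group $\mathrm{SO}_{2r+1}$ has parameter $\phi\oplus(1\boxtimes S_{2r-2n})$. The assertion thus follows from the one for $\mathrm{SO}_{2r+1}$ and from \cite{przebinda}.
\item\label{A2}
If $G=\Mp_{2n}$ and all $d_i=1$, then $\pi_\infty$ belongs to the $L$-packet of $\phi_\infty$.
This is contained in \cite[Theorem 1.4]{gi-mp}, whose hypothesis on nonsplit orthogonal groups was verified in \cite{ishimoto}.
We use it only for $n=2$.
\end{enumerate}

\subsection{$A$-parameters of Ikeda type}

Let $w\ge0$ be an integer.
We call a self-dual cuspidal automorphic representation $\tau$ of $\GL_2(\A)$ \emph{admissible of weight $w+1$} (with respect to $k$) if one of the following holds:
\begin{itemize}
\item $w\ge1$ and $\tau$ is generated by a holomorphic newform of weight $w+1$;
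\item $w=0$, $\omega_\tau\ne1$, and $\tau_\infty$ is $\varepsilon\boxplus1$ or $\varepsilon\boxplus\sgn$.
\end{itemize}
If $w$ is even, then $\omega_\tau$ is the character of a quadratic field $E$, and $\tau$ is induced from a character $\mu$ of $\A_E^\times/E^\times\A^\times$ with $\mu^2\ne1$.
If $w=0$, then $\mu$ has finite order.
Thus the admissible $\tau$ of weight $1$ correspond to the irreducible $2$-dimensional orthogonal Artin representations of $\Q$ in which complex conjugation has $(-1)^{\lfloor k\rfloor}$ as an eigenvalue.
Such $\tau$ is generated by a holomorphic form if $E$ is imaginary and by a Maass form if $E$ is real.

We say that $\phi$ is of \emph{Ikeda type} if it has a summand
\[
 \tau\boxtimes S_{a+w}
\]
with $\tau$ admissible of weight $w+1$ for some $w\ge0$.

\subsection{Statement of the results}

\begin{thm}
\label{t:main}
Assume that $k<\frac{2n+1}{3}$.
Then
\[
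 \cS_\kappa=\Theta_\kappa\oplus\bigoplus_\phi\cS_\kappa[\phi],
\]
where $\phi$ runs over the elliptic $A$-parameters of Ikeda type.
Every element of $\Theta_\kappa$ is a linear combination of theta series of ranks $2k$ and $2k-2$.
If $\phi\supset\tau\boxtimes S_{a+w}$ is of Ikeda type and $\cS_\kappa[\phi]\ne0$, then at least $a+w$ entries of $\kappa$ are equal to $k$.
\end{thm}

\begin{cor}
\label{c:vector}
If $k<\frac{2n+1}{3}$ and at most $2(n-k)$ entries of $\kappa$ are equal to $k$, then every Siegel cusp form of weight $\kappa$ is a linear combination of theta series.
\end{cor}

For $\tau$ admissible of odd weight, put
\[
 \phi_\tau=
 \begin{cases}
  \tau\boxtimes S_n&\text{if $n$ is even;}\\
  (\tau\boxtimes S_n)\oplus(\omega_\tau\boxtimes S_1)&\text{if $n$ is odd.}
 \end{cases}
\]

\begin{thm}
\label{t:critical}
Assume that $n\ge2$ and $k=\frac{n+1}{2}$.
Then
\[
 \cS_k=\Theta_k\oplus\bigoplus_\tau\cS_k[\phi_\tau],
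\]
where $\tau$ runs over the admissible representations of weight $1$.
Moreover, $\cS_k[\phi_\tau]\ne0$ for every such $\tau$.
\end{thm}

For example, let $\mu$ be a cubic character of the class group of $\Q(\sqrt{229})$.
Then there is a holomorphic cusp form of degree $3$ and weight $2$ whose standard $L$-function is
\[
 L(s,\chi_{229})L(s-1,\mu)L(s,\mu)L(s+1,\mu)
\]
up to finitely many Euler factors, and it is not a linear combination of theta series.

\begin{cor}
\label{c:squarefree}
Let $n\ge3$ be odd, let $M$ be squarefree, and let $\chi$ be a Dirichlet character modulo $M$.
Then every Siegel cusp form of degree $n$, weight $\frac{n+1}{2}$, and character $\chi$ for $\Gamma_0(M)$ is a linear combination of theta series.
\end{cor}

Here the levels of the theta series are not prescribed.
Theorem \ref{t:main} is proved in \S\ref{s:proof}, and Theorem \ref{t:critical} and Corollary \ref{c:squarefree} in \S\ref{s:dihedral}.

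\section{Theta lifts}

In this section, we show that certain poles of the standard $L$-function force a holomorphic cusp form to be a linear combination of theta series.

\subsection{Global theta lifts}

Let $\pi\subset\mathcal{A}_\cusp(G)$ be irreducible.
Its theta lift $\Theta_V(\pi)$ is the space of functions on $\OO(V)(\A)$ spanned by the Petersson products $h\mapsto\langle\theta(\Phi)(\,\cdot\,,h),f\rangle$ with $\Phi\in\omega_V$ and $f\in\pi$.
If it is nonzero, then $\pi_v$ is a quotient of $\omega_{V,v}$ for all $v$.
Let $L^\Sigma(s,\pi\times\chi)$ be the partial standard $L$-function of $\pi$ (relative to $\psi$) twisted by $\chi$, where $\Sigma$ is a sufficiently large finite set of places.
We use the following known results, in which $1\le m\le2n$ and $m\equiv2k\bmod2$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1}
If $\eta^2=1$ and $L^\Sigma(s,\pi\times\eta)$ has a pole at $s=n+1-\frac m2$, then $\Theta_V(\pi)\ne0$ for some $V$ with $\dim V=m$ and $\chi_V=\eta$.
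This follows from the regularized Siegel--Weil formula; see \cite[Theorem 7.2.5]{kr} for $\Sp_{2n}$, and \cite{ichino}, \cite[Proposition 5.3]{gi-mp4} for $\Mp_{2n}$, where one reduces to $\eta=1$ by scaling $V$ and $\psi$.
\item\label{T2}
If $\Theta_V(\pi)$ is nonzero and cuspidal, then its theta lift back to $G(\A)$ is the space $\pi$ itself.
This is due to M{\oe}glin \cite{moeglin-theta} and Jiang--Soudry \cite[Theorem 1.2]{jiang-soudry}.
\item\label{T3}
If $\dim V=m$ and $\Theta_V(\pi)\ne0$, then for almost all $p$, the Satake parameter of $\pi_p$ contains $\chi_V(p)p^j$ for all $j\in[2n+1-m]$; see \cite{kudla}.
\end{enumerate}

\subsection{The real place}

\begin{lem}
\label{l:signature}
Assume that $k<n$ and $\dim V\le2k$.
If $L(\kappa)$ is a quotient of $\omega_{V,\infty}$, then the signature of $V$ is $(2k,0)$, $(2k-1,1)$, or $(2k-2,0)$.
\end{lem}

\begin{proof}
Let $(r,r')$ be the signature and put $t=\frac{r-r'}{2}$, so that $k-t$ is a nonnegative integer.
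In the Fock model, the $K$-type of highest weight $(\lambda_1,\dots,\lambda_n)$ has degree $\sum_i|\lambda_i-t|$.
Any $K$-type of $L(\kappa)$ other than the lowest one satisfies $\sum_i\lambda_i>\sum_ik_i$.
Hence the lowest $K$-type has minimal degree, and it therefore occurs in the space of joint harmonics \cite{howe-trans}.
By the description of this space \cite{kv,howe-trans}, the first two columns of the partition $(k_1-t,\dots,k_n-t)$ have at most $r$ boxes in total.
Since $r\le2k<2n$, this forces $k-t\le1$.
Thus $r-r'\in\{2k,2k-2\}$, and the lemma follows from $r+r'\le2k$.
\end{proof}

\subsection{A criterion for theta series}

\begin{prop}
\label{p:theta}
Assume that $k<n$.
Let $\pi\subset\mathcal{A}_\cusp(G)$ be irreducible with $\pi_\infty\cong L(\kappa)$.
Assume that $L^\Sigma(s,\pi\times\eta)$ has a pole at $s=\frac{d+1}{2}$, where $\eta^2=1$, $d\le2n$, $d\equiv a\bmod2$, and
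\begin{equation}
\label{eq:long}
 d\ge a+2,\qquad\text{or}\qquad d=a\text{ and }\eta_\infty=\varepsilon.
\end{equation}
Then $\Hom_{(\g,K)}(L(\kappa),\pi)$ is contained in the span of the theta series of ranks $2k$ and $2k-2$.
\end{prop}

\begin{proof}
By \ref{T1}, we have $\Theta_V(\pi)\ne0$ for some $V$ with $\chi_V=\eta$ and $\dim V=2n+1-d\le2k$.
The signature of $V$ is not $(2k-1,1)$, since this would give $d=a$ and $\eta_\infty=\varepsilon\cdot\sgn$.
By Lemma \ref{l:signature}, $V$ is positive definite of dimension $2k$ or $2k-2$.
In particular, $\Theta_V(\pi)$ is cuspidal.
By \ref{T2}, $\pi$ is contained in the space
\[
 \cT_V=\{\theta(\Phi)(\,\cdot\,,1)\mid\Phi\in\omega_V\}.
\]
Since $V$ is definite, $\omega_V$ is a semisimple $(\g,K)$-module.
Hence any homomorphism $L(\kappa)\to\cT_V$ lifts to $\omega_V$.
The lift is a finite sum of maps $v\mapsto\iota(v)\otimes\Phi_f$, as required.
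\end{proof}

\section{Zeros of standard $L$-functions}

In this section, we prove that the twists of the standard $L$-function of a cusp form of small weight have a common zero.

\subsection{The doubling method}

For a Dirichlet character $\chi$, the doubling method attaches local factors $L(s,\pi_v\times\chi_v)$ to an irreducible cuspidal automorphic representation $\pi$ of $G(\A)$.
They have no zeros and agree with the usual factors at the unramified places.
The local zeta integrals are
\[
 Z(s,f_s,c)=\int f_s(i(g,1))\,\overline{c(g)}\,dg,
\]
where $g$ runs over $\Sp_{2n}(\Q_v)$, $c$ is a matrix coefficient of $\pi_v$, $i$ is the doubling embedding, and $f_s$ is a section of the degenerate principal series $I(s,\chi_v)$ of the doubled group.
We use the normalization of the Rallis inner product formula, so that the Siegel--Weil sections attached to $V$ lie in $I(\frac12\dim V-n-\frac12,\chi_{V})$.
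Yamana proved the following.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1}
If $f_s$ is a holomorphic section, then $Z(s,f_s,c)/L(s+\frac12,\pi_v\times\chi_v)$ is entire \cite[Theorem 5.2]{yamana}.
\item\label{D2}
If $\chi^2\ne1$, then the complete $L$-function $\prod_vL(s,\pi_v\times\chi_v)$ is entire \cite[Theorem 9.1]{yamana}.
\end{enumerate}

\subsection{The archimedean factor}

\begin{lem}
\label{l:pole}
Assume that $k<n$ and that $L(\kappa)$ is unitary.
Then $L(\kappa)$ is not tempered, and $L(s,L(\kappa)\times\varepsilon)$ has a pole at $s=s_0$.
\end{lem}

\begin{proof}
For $t\in\R^n$, let $a_t\in G(\R)$ be the exponential of $\operatorname{diag}(t_1,\dots,t_n,-t_1,\dots,-t_n)$.
A vector $v$ of weight $\lambda$ in the lowest $K$-type is a lowest weight vector for the standard subalgebra $\mathfrak{sl}_2^n$.
Hence
\begin{equation}
\label{eq:coefficient}
 \langle a_tv,v'\rangle=\prod_i(\cosh t_i)^{-\lambda_i}\cdot\langle v,v'\rangle
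\end{equation}
for all $v'$ in the lowest $K$-type.
All weights of this $K$-type satisfy $\lambda_i\ge k$, and one of them has $\lambda_1=k$.
Along $t=(t_1,0,\dots,0)$, the corresponding coefficient is of size $e^{-kt_1}$, whereas a tempered coefficient is $O(e^{-(n-\epsilon)t_1})$ for all $\epsilon>0$.
This proves the first assertion.

By the classification of unitary lowest weight modules \cite{kv,ehw}, $L(\kappa)$ is a direct summand of the Weil representation attached to the positive definite real quadratic space of dimension $2k$, whose character is $\varepsilon$.
Let $\Phi$ be a nonzero vector in the lowest $K$-type of this summand and put $c(g)=\langle g\Phi,\Phi\rangle$.
The Siegel--Weil section attached to $\Phi\otimes\overline\Phi$ lies in $I(s_*,\varepsilon)$ with $s_*=-s_0-\frac12$, and its value at $i(g,1)$ is $c(g)$.
Its extension to a standard section $f_s$ satisfies
\[
 f_s(i(g,1))=c(g)\,\delta(g)^{s-s_*},
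\]
where $\delta$ is the bi-$K$-invariant function with $\delta(a_t)=\prod_i(\cosh t_i)^{-1}$.
Therefore
\[
 Z(s,f_s,c)=\int|c(g)|^2\,\delta(g)^{s-s_*}\,dg.
\]
In the Cartan decomposition, the Haar measure has density
\[
 \prod_i|\sinh2t_i|\prod_{i<j}|\cosh^2t_i-\cosh^2t_j|.
\]
Using \eqref{eq:coefficient}, the Schur orthogonality relations, and the variables $x_i=(\cosh t_i)^{-2}$, we see that $Z(s,f_s,c)$ is a positive multiple of
\[
 \sum_\lambda\int_{(0,1)^n}\prod_ix_i^{\lambda_i+\frac{s-s_*}{2}-n-1}\prod_{i<j}|x_i-x_j|\,dx,
\]
where $\lambda$ runs over the weights of the lowest $K$-type with multiplicity.
For real $s$, this converges if and only if $k+\frac{s-s_*}{2}>n$, that is, $s>s_0-\frac12$.
Since $\delta\le1$, the function $Z(s,f_s,c)$ is the Laplace transform of a positive measure on $[0,\infty)$.
By Landau's theorem, it is singular at its abscissa of convergence $s_0-\frac12$.
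The second assertion now follows from \ref{D1}.
\end{proof}

\begin{prop}
\label{p:zero}
Assume that $k<n$.
Let $\pi$ be an irreducible cuspidal automorphic representation of $G(\A)$ with $\pi_\infty\cong L(\kappa)$.
Then
\[
 L^\Sigma(s_0,\pi\times\chi)=0
\]
for every Dirichlet character $\chi$ unramified outside $\Sigma$ such that $\chi^2\ne1$ and $\chi_\infty=\varepsilon$.
\end{prop}

\begin{proof}
By \ref{D2}, the product of $L^\Sigma(s,\pi\times\chi)$ and the local factors at the places in $\Sigma$ is entire.
None of these factors vanishes, and the archimedean one has a pole at $s_0$ by Lemma \ref{l:pole}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

In this section, we find the summand of the $A$-parameter which is responsible for the zero in Proposition \ref{p:zero}.
We assume that $k<\frac{2n+1}{3}$, which is equivalent to
\begin{equation}
\label{eq:range}
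 3a>2n+1
\end{equation}
and implies that $k<n$.
Let $\pi\subset\mathcal{A}_\cusp(G)$ be irreducible with $\pi_\infty\cong L(\kappa)$, and let $\phi=\bigoplus_i\tau_i\boxtimes S_{d_i}$ be its $A$-parameter.

We use the following results of Jacquet and Shalika \cite{js-nonvanishing,js-euler} on a unitary cuspidal automorphic representation $\tau$ of $\GL_r(\A)$.
Its local exponents have real part in $(-\frac12,\frac12)$.
Its complete and partial $L$-functions have no zeros in $\Re s\ge1$.
Finally, it is not nearly equivalent to a proper isobaric sum.

\subsection{Constraints on the summands}

By \ref{A1}, the infinitesimal character of $\phi$ is the multiset
\[
 \Lambda=A\sqcup(-A),\qquad A=\{k_1-1,k_2-2,\dots,k_n-n\},
\]
with one more $0$ adjoined if $k\in\Z$.
The elements of $A$ are distinct, they lie in $s_0+\Z$, and the smallest one is $-s_0$.

\begin{lem}
\label{l:count}
\begin{enumerate}
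\item\label{count1}
We have $\sum_{d_i\ge a}n_i\le2$.
\item\label{count2}
There is at most one $i$ such that $\tau_i$ is symplectic and $d_i\ge a-1$. For this $i$, we have $n_i=2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:range}.
If the second one fails, then $4(a-1)\le N<3a$, so that $a=2$ or $3$.
If $a=3$, then $N$ is odd and $8\le N<9$, which is absurd.
If $a=2$, then $N=4$ and all $d_i$ are equal to $1$.
In this case, the exponents of the $\tau_{i,\infty}$ lie in $\frac12\Z$ because $\Lambda\subset\frac12+\Z$, so they vanish.
Hence $\phi_\infty$ is tempered, and so is $\pi_\infty$ by \ref{A2}.
This contradicts Lemma \ref{l:pole}.
\end{proof}

\begin{lem}
\label{l:rank2}
Let $\tau\boxtimes S_d$ be a summand of $\phi$ with $\tau$ on $\GL_2$.
Then there is an integer $w\ge0$ with $w\equiv d-a\bmod2$ such that
\begin{enumerate}
\item
$\tau_\infty$ is the discrete series representation of weight $w+1$ if $w\ge1$, and is of the form $\sgn^e\boxplus\sgn^{e'}$ if $w=0$;
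\item
$d\le a+w$;
\item
if $d=a+w$, then at least $a+w$ entries of $\kappa$ are equal to $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the infinitesimal character of $\tau_\infty$ as $\{\frac w2,-\frac w2\}$ with $\Re w\ge0$.
Then $\Lambda$ contains the disjoint union of $\frac w2+[d]$ and $-\frac w2+[d]$.
Hence $w$ is an integer and $w\equiv d-a\bmod2$.
If $\tau_\infty$ is a principal series representation, then the bound on its exponents gives $w=0$.
This proves the first assertion.

A positive number $y$ occurs twice in $\Lambda$ only if both $y$ and $-y$ belong to $A$, in which case $y\le s_0$.
If $d>a+w$, then $y=\frac{d-1-w}{2}$ is larger than $s_0$ and lies in both sets $\pm\frac w2+[d]$.
This proves the second assertion.

Suppose that $d=a+w$, so that $\frac w2+[d]=\{-s_0,\dots,s_0+w\}$.
The elements $-s_0,\dots,s_0$ occur at least twice in $\Lambda$, so they belong to $A$.
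The elements larger than $s_0$ do not belong to $-A$, so they also belong to $A$.
Thus the $a+w$ smallest elements of $A$ are consecutive, which means that the last $a+w$ entries of $\kappa$ are equal.
\end{proof}

\subsection{The dichotomy}

\begin{prop}
\label{p:dichotomy}
Either $\phi$ is of Ikeda type, or it has a summand $\eta\boxtimes S_d$ such that $\eta$ is a character and \eqref{eq:long} holds.
\end{prop}

\begin{proof}
We may assume that $2,3\in\Sigma$.
Consider the Dirichlet characters $\chi$ with $\chi_\infty=\varepsilon$ which are unramified outside $\Sigma$ and sufficiently ramified at every prime in $\Sigma$.
There are infinitely many of them.
They satisfy $\chi^2\ne1$ and
\begin{equation}
\label{eq:ramified}
 L(s,\tau_{i,p}\times\chi_p)=1\qquad\text{for all $i$ and all primes $p\in\Sigma$.}
\end{equation}
If $\tau_i$ is symplectic and $d_i\ge a-1$, then by Lemmas \ref{l:count} and \ref{l:rank2}, this $i$ is unique and $\tau_i$ is generated by a holomorphic newform of even weight.
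A theorem of Rohrlich \cite{rohrlich} (see also \cite[Theorem 13.5]{kato}) says that the central value of such a form vanishes for only finitely many twists unramified outside $\Sigma$.
We may thus fix $\chi$ as above with $L^\Sigma(\frac12,\tau_i\times\chi)\ne0$ for this $i$, if it exists.

By Proposition \ref{p:zero} and \eqref{eq:satake}, we have
\[
 \prod_i\prod_{j\in[d_i]}L^\Sigma(s_0+j,\tau_i\times\chi)=0,
\]
where all the $L$-functions are entire.
Hence $L^\Sigma(x,\tau\times\chi)=0$ for some summand $\tau\boxtimes S_d$ of $\phi$ and some
\[
 x\in\tfrac{a-d}{2}+\Z_{\ge0}.
\]
We cannot have $x\ge1$.
If $x=\frac12$, then $d\ge a-1$ and $d\not\equiv a\bmod2$, so that $\tau$ is symplectic; this is excluded by the choice of $\chi$.
Therefore $x\le0$ and $d\ge a$.
By the functional equation, the complete $L$-function of $\tau\times\chi$ does not vanish at $x$.
In view of \eqref{eq:ramified}, the factor $L(s,\tau_\infty\times\varepsilon)$ must have a pole at $x$.
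By Lemma \ref{l:count}, $\tau$ is a representation of $\GL_1$ or $\GL_2$.

Suppose that $\tau=\eta$ is a character.
Then $d\equiv a\bmod2$.
If $d=a$, then $x=0$, and the pole means that $\eta_\infty=\varepsilon$.
So \eqref{eq:long} holds.

Suppose that $\tau$ is a representation of $\GL_2$, and let $w$ be as in Lemma \ref{l:rank2}.
If $w\ge1$, then $L(s,\tau_\infty\times\varepsilon)$ has the same poles as $\Gamma(s+\frac w2)$.
Hence $\frac{a-d}{2}\le x\le-\frac w2$, and Lemma \ref{l:rank2} gives $d=a+w$.
If $w=0$, then Lemma \ref{l:rank2} gives $d=a$, so that $\tau$ is orthogonal and $x=0$.
The pole then means that $\varepsilon$ is one of the two characters which make up $\tau_\infty$.
In both cases, $\phi$ is of Ikeda type.
\end{proof}

The next lemma concerns only the parameter and will also be used in \S\ref{s:dihedral}.

\begin{lem}
\label{l:nocharacter}
Let $\phi'\supset\tau\boxtimes S_{a+w}$ be any elliptic $A$-parameter of Ikeda type.
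Then the other summands of $\phi'$ contribute to \eqref{eq:satake} only numbers of absolute value less than $p^{s_0}$.
Moreover, there is no Dirichlet character $\eta$ such that \eqref{eq:satake} contains $\eta(p)p^{s_0}$ for almost all $p$.
\end{lem}

\begin{proof}
By \eqref{eq:range}, the other summands have $d_i\le a-1$.
Every $\alpha$ in \eqref{eq:satake} satisfies $p^{-1/2}<|\alpha|<p^{1/2}$, and the first assertion follows.
If $\eta$ exists, then $\eta(p)p^{s_0}=\alpha p^j$ with $\alpha$ a Satake parameter of $\tau_p$ and $j\in\frac12\Z$.
This forces $\alpha=\eta(p)$.
Hence $\tau$ is nearly equivalent to $\eta\boxplus\eta^{-1}\omega_\tau$, which is impossible.
\end{proof}

\subsection{Completion of the proof}

Suppose that $\phi$ is not of Ikeda type.
Among the summands $\eta\boxtimes S_d$ given by Proposition \ref{p:dichotomy}, choose one with $d$ maximal.
By Lemma \ref{l:count}, any summand with $d_i>d$ would have $n_i=1$ and would satisfy \eqref{eq:long}.
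Hence $d_i\le d$ for all $i$.
Also $d\le2n$, since otherwise $\pi$ would be trivial.
At $s=\frac{d+1}{2}$, every factor of
\[
 L^\Sigma(s,\pi\times\eta)=\prod_i\prod_{j\in[d_i]}L^\Sigma(s+j,\tau_i\times\eta)
\]
is evaluated at a point $s+j\ge1$, so none of them vanishes, and one of them is the zeta function at $1$.
Thus $L^\Sigma(s,\pi\times\eta)$ has a pole there.
By Proposition \ref{p:theta}, $\cS_\kappa[\phi]$ lies in the span of the theta series of ranks $2k$ and $2k-2$.

Suppose that $\phi$ is of Ikeda type.
If $\Theta_\kappa\cap\cS_\kappa[\phi]\ne0$, then we may choose $\pi$ so that it consists of linear combinations of theta functions attached to spaces of dimension at most $2k$.
Since $\pi$ is not orthogonal to itself, we have $\Theta_V(\pi)\ne0$ for one such space $V$.
By \ref{T3}, the Satake parameter of $\pi_p$ contains $\chi_V(p)p^{s_0}$ for almost all $p$, contrary to Lemma \ref{l:nocharacter}.

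As $\Theta_\kappa$ is a $G(\A_f)$-submodule, it is the sum of its intersections with the spaces $\cS_\kappa[\phi]$.
It is therefore the sum of the $\cS_\kappa[\phi]$ with $\phi$ not of Ikeda type.
The last assertion of Theorem \ref{t:main} is contained in Lemma \ref{l:rank2}.
\qed

\section{Lifts of dihedral representations}
\label{s:dihedral}

In this section, we construct the cusp forms with $A$-parameter $\phi_\tau$.
Since they are not theta series, we obtain them from Arthur's multiplicity formula when $n$ is odd, and by taking Fourier--Jacobi coefficients when $n$ is even.

\subsection{Existence}

\begin{prop}
\label{p:exist}
Assume that $k<\frac{2n+1}{3}$ and that $w=2k-n-1$ is even and nonnegative.
Then $\cS_k[\phi_\tau]\ne0$ for every admissible $\tau$ of weight $w+1$.
\end{prop}

Under these assumptions, we have $n\ge2$ and $a+w=n$, so that $\phi_\tau$ is of Ikeda type.
For odd $w$, the analogous forms are the lifts of Ikeda \cite{ikeda-lift} and Ikeda--Yamana \cite{iy}.
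Throughout the proof, $\tau$ is induced from the character $\mu$ of $\A_E^\times/E^\times\A^\times$.

\subsection{Proof of Proposition \ref{p:exist} for odd $n$}

Here $G=\Sp_{2n}$ and $n\ge3$.
Put $\phi=\phi_\tau$.
The component group of $\phi$ has order $2$; let $z$ be its generator.
By \cite[Theorem 1.5.2]{arthur}, a representation $\pi=\bigotimes_v\pi_v$ with $\pi_v$ in the local $A$-packet $\Pi_{\phi_v}$ occurs in the discrete spectrum as soon as $\prod_v\langle z,\pi_v\rangle$ equals a certain sign depending only on $\phi$.
The local $A$-packets are nonempty \cite[Proposition 7.4.1]{arthur}.

We recall the sufficient conditions of M{\oe}glin--Renard \cite[Th\'eor\`eme 7.1]{mr}.
For an integer $k\le n$, a real $A$-parameter with the infinitesimal character of $L(k)$ has $L(k)$ in its packet in each of the following cases:
\begin{itemize}
\item it is the sum of a character and an irreducible representation, and $2k>n+1$;
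\item it contains $\sgn^k\boxtimes S_a$, and it contains no $\sgn^e\boxtimes S_d$ with $d>a$.
\end{itemize}
The parameter $\phi_\infty$ has the required infinitesimal character.
It falls under the first case if $w>0$ and under the second if $w=0$.
We may therefore take $\pi_\infty=L(k)$.

Let $q$ be a prime which is inert in $E$ and at which $\tau$ is unramified.
Then
\[
 \phi_q=(1\boxtimes S_n)\oplus(\omega_{\tau,q}\boxtimes S_n)\oplus(\omega_{\tau,q}\boxtimes S_1)
\]
has three distinct summands, and the image of $z$ in its component group is nontrivial.
This parameter is elementary in the sense of M{\oe}glin \cite{moeglin-elem} (see also \cite[\S6]{xu}), so every character of its component group is attached to a member of $\Pi_{\phi_q}$.
Having chosen $\pi_p$ for $p\ne q$, unramified for almost all $p$, we can thus choose $\pi_q$ so that $\pi$ occurs in the discrete spectrum.

It remains to see that $\pi$ is cuspidal.
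Its lowest weight vectors are holomorphic Siegel modular forms of weight $k$.
If they are not all cusp forms, then one of them is not killed by the Siegel operator.
In other words, it has a nonzero constant term along the parabolic subgroup $P$ with Levi component $\GL_1\times\Sp_{2n-2}$.
On such constant terms, $y\in\R_{>0}\subset\GL_1(\A)$ acts by $y^k$, while the square root of the modulus character of $P$ is $|y|^n$.
Hence there is a Dirichlet character $\eta$ such that $\eta_p|\cdot|_p^{k-n}$ occurs in the Jacquet module of $\pi_p$ along $P$ for all $p$.
The Satake parameter of $\pi_p$ then contains $\eta(p)p^{s_0}$ for almost all $p$, contrary to Lemma \ref{l:nocharacter}.
\qed

\subsection{Proof of Proposition \ref{p:exist} for even $n$}

Here $G=\Mp_{2n}$.
The pair $(n+1,k+\frac12)$ satisfies the assumptions of the proposition with the same $w$.
Since $\lfloor k+\frac12\rfloor=\lfloor k\rfloor+1$, the representation $\tau\otimes\chi_{-1}$ is admissible with respect to $k+\frac12$.
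By the odd case, there is a cuspidal automorphic representation $\Pi$ of $\Sp_{2n+2}(\A)$ with $\Pi_\infty=L(k+\frac12)$ and with $A$-parameter $\phi_{\tau\otimes\chi_{-1}}$.

Some holomorphic form in $\Pi$ has a nonzero Fourier--Jacobi coefficient of index $t\in\Q_{>0}$.
Conjugation by a positive rational similitude rescales $t$, and changes neither $\Pi_\infty$ nor the $A$-parameter.
So we may assume that $t=1$.
Let $\Sp_{2n}\ltimes H\subset\Sp_{2n+2}$ be the Jacobi group and $\Omega$ the Weil representation of $\Mp_{2n}\ltimes H$ of index $1$.
The components in the theta expansions of the Fourier--Jacobi coefficients of index $1$ are Siegel cusp forms of degree $n$ and weight $k$.
They define a nonzero $H(\A_f)$-invariant and $G(\A_f)$-equivariant map
\[
 \Pi_f\otimes\Omega_f^\vee\longrightarrow\cS_k
\]
(see \cite{ikeda-fj}).
Let $\pi$ be the cuspidal automorphic representation given by an irreducible summand of its image.
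We claim that its $A$-parameter is $\phi_\tau$.

Let $p=\p\bar\p$ be a sufficiently large prime which splits in $E$, and regard $\mu_\p$ as a character of $\Q_p^\times$.
Write $I_r(\nu)$ for the representation of $\Sp_{2r}(\Q_p)$ unitarily induced from the character $\nu\circ\det$ of the Siegel parabolic subgroup.
Write $\tilde I_r(\nu)$ for its analog on $\Mp_{2r}(\Q_p)$, in which $\nu$ is multiplied by the genuine character $\chi_\psi$ given by the Weil index.
Then $\Pi_p$ is a direct summand of $I_{n+1}(\mu_\p\chi_{-1})$.
The Jacobi group has two orbits on the Lagrangian Grassmannian.
The center of $H$ acts trivially on the sections over the closed orbit, and the open orbit gives the standard isomorphism
\[
 \big(I_{n+1}(\mu_\p\chi_{-1})\otimes\Omega_p^\vee\big)_{H(\Q_p)}\cong\tilde I_n(\mu_\p)
\]
(see \cite{ikeda-fj,iy}); the twist disappears because $\chi_\psi^2=\chi_{-1}$.
Hence $\pi_p$ is a quotient of $\tilde I_n(\mu_\p)$, and its Satake parameter is
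\begin{equation}
\label{eq:split}
 \{\mu(\p)^{\pm1}p^j\mid j\in[n]\}.
\end{equation}

If $\pi$ came from $\Theta_k$, then \ref{T3} would give $\mu(\p)=\pm1$ for almost all split $\p$, contrary to $\mu^2\ne1$.
By Theorem \ref{t:main}, the $A$-parameter of $\pi$ thus contains $\tau'\boxtimes S_{a+w'}$ with $\tau'$ admissible of weight $w'+1$ and $a+w'\le n$.
By Lemma \ref{l:nocharacter}, the entries of \eqref{eq:split} of absolute value $p^{(n-1)/2}\ge p^{s_0}$ come from this summand.
All its entries have absolute value less than $p^{(a+w')/2}$, so $a+w'=n$.
Therefore the $A$-parameter of $\pi$ is $\tau'\boxtimes S_n$, where $\tau'$ is dihedral and $\tau'_p\cong\tau_p$ for almost all split $p$.

Finally, the Rankin--Selberg $L$-functions $L^\Sigma(s,\tau'\times\tau)$ and $L^\Sigma(s,\tau\times\tau)$ have the same Euler factors at the split primes.
In both, the factors at the inert primes are functions of $p^{-2s}$, and their product converges absolutely for $\Re s>\frac12$.
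Hence $L^\Sigma(s,\tau'\times\tau)$ has a pole at $s=1$, and $\tau'\cong\tau$.
\qed

\subsection{Proof of Theorem \ref{t:critical}}

We have $\frac{n+1}{2}<\frac{2n+1}{3}$ for $n\ge2$, and $a=n$.
An $A$-parameter $\phi\supset\tau\boxtimes S_{n+w}$ of Ikeda type has $w=0$, since $N\le2n+1$.
If $n$ is odd, the remaining summand is a character, which equals $\omega_\tau$ by the condition on central characters.
Thus $\phi=\phi_\tau$, and the theorem follows from Theorem \ref{t:main} and Proposition \ref{p:exist}.
\qed

\subsection{Proof of Corollary \ref{c:squarefree}}

Suppose that such a cusp form has a nonzero projection to $\cS_k[\phi_\tau]$.
Then there is a cuspidal automorphic representation $\pi$ with $A$-parameter $\phi_\tau$ such that, for every $p$, an Iwahori subgroup acts on some nonzero vector of $\pi_p$ through the character $\xi_p\circ\det$ of its diagonal torus $(\Z_p^\times)^n$.
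Here $\xi_p$ is a character of $(\Z/p\Z)^\times$ determined by $\chi$.
By \cite{moy-prasad}, $\pi_p$ is a constituent of a principal series representation whose inducing character extends $\xi_p\circ\det$.
On the other hand, by \cite[\S4.1]{moeglin-comp}, all members of a local $A$-packet have the extended cuspidal support given by the parameter.
Let $\rho_p$ be the $L$-parameter of $\tau_p$.
Restricting to the inertia group, we obtain
\[
 \rho_p^{\oplus n}\oplus\omega_{\tau,p}\cong(\xi_p\oplus\xi_p^{-1})^{\oplus n}\oplus1.
\]
Comparing multiplicities modulo $n$, we see that $\omega_{\tau,p}$ is unramified.
As this holds for all $p$, we have $\omega_\tau=1$, which is a contradiction.
\qed

\begin{rem}
\label{r:sharp}
Theorem \ref{t:main} fails for $k=\frac{2n+1}{3}$.
Let $n=3t+1$ and $k=2t+1$ with $t\ge1$, so that $a=k$.
Let $f$ be a newform of weight $t+1$ without complex multiplication, and consider
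\[
 \phi=\Ad(f)\boxtimes S_k,
\]
where $\Ad(f)$ is the adjoint lift to $\GL_3$.
The parameter $\phi_\infty$ has the infinitesimal character of $L(k)$ and contains $\sgn\boxtimes S_a$, so its packet contains $L(k)$ by \cite{mr}.
Since the component group of $\phi$ is trivial, there is a nonzero square-integrable holomorphic form of weight $k$ with $A$-parameter $\phi$.

If this form were not cuspidal, its cuspidal support would be on a Levi subgroup $\GL_1^{n-r}\times\Sp_{2r}$ with $r<n$.
If it were a linear combination of theta series, it would be a theta lift from a group $\OO(V)$ with $\dim V\le2k$, whose automorphic representations have $A$-parameters by \cite{chen-zou}.
In either case, $\phi$ would have a summand with $n_i=1$.
So $\cS_k[\phi]$ is nonzero and meets $\Theta_k$ trivially, although $\phi$ is not of Ikeda type.
\end{rem}

\end{document}
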